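\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Noncompact Kaluza-Klein theory and inflationary cosmology:
arbitrary potentials without symmetry or analyticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every relatively compact region of a smooth, orientable,
globally hyperbolic 4D spacetime, together with any smooth scalar field on
it, is induced on the timelike boundary of a smooth 5D solution of the
Einstein equations whose only source is a free massless scalar field. The
bulk can also be taken Ricci-flat. No symmetry, smallness or analyticity is
assumed, so this is a smooth, one-sided Campbell-Magaard theorem for regions
of any finite size. It follows that every smooth inflaton potential can be
induced geometrically from a 5D apparent vacuum, for inhomogeneous solutions,
with backreaction, and over any finite number of e-folds.
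\end{abstract}
\maketitle
\noindent
Pacs numbers: 04.20.Ex, 04.50.Cd, 11.10.Kk, 98.80.Cq
\vskip 1cm

Models in which the observed universe is a hypersurface of a larger spacetime
have been studied for decades. They include brane worlds \cite{RS} and
noncompact Kaluza-Klein theories, where four dimensional (4D) matter is read
off from a five dimensional (5D) vacuum \cite{OW}. Madriz Aguilar and Bellini
\cite{MB} applied the second idea to inflation. Starting from a free massless
scalar field on a flat 5D metric \cite{LB}, they argued that the evolution of
the fifth coordinate induces the inflaton potential. Their 4D metric is a
spatially flat Friedmann-Robertson-Walker (FRW) one, and their 5D field does
not gravitate. Later work on such dynamical foliations \cite{dyn} also deals
with special metrics.

Whether a general inflationary spacetime has an origin of this kind is an
embedding problem. The Campbell-Magaard theorem \cite{CM} embeds any analytic
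metric, near a point, in a Ricci-flat space with one more dimension.
Anderson, Dahia, Lidsey and Romero \cite{ADLR} added a bulk scalar field with
prescribed analytic values on the hypersurface. Global versions have been
proposed, again for analytic metrics \cite{global}. The restriction comes
from evolving data off a timelike hypersurface, a problem which is ill posed
for smooth data. It excludes, for instance, every localized perturbation of
an FRW universe, and it is a principal objection to founding the theory on
these theorems \cite{EA}. Dahia and Romero \cite{DR} raised the question of
removing it. The best general result we know is that of Avalos, Dahia and
Romero \cite{ADR}, who embed a compact strip of a nonanalytic, globally
hyperbolic 4D spacetime in a Ricci-flat semi-Riemannian space of dimension
ten.

In this letter we show that five dimensions suffice, with Lorentzian
signature and with the inflaton included, when the 4D spacetime is placed at
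the boundary of the bulk. We first solve the Gauss-Codazzi equations over an
arbitrarily long time. This gives an approximate bulk, which we make exact by
a Nash-Moser iteration \cite{Nash,Moser}.

Several ideas come from earlier work. The hyperbolic form of the constraints
is a timelike analogue of that of R\'acz \cite{Racz}, and the use of a fast
rotation to meet a quadratic condition goes back to Nash \cite{Nash}.
Divergence equations were solved with support in a cone in \cite{MT}. The
closest analysis is by An and Anderson \cite{AA}. They treat the vacuum
Dirichlet problem, locally in time, near a given solution whose Brown-York
tensor is Lorentzian. From them we take that condition, and the idea of
combining the harmonic gauge with a normal displacement of the boundary in a
Nash-Moser scheme. Here no exact solution is available to start from and the
time interval is prescribed, so we do not use their theorem and we derive the
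estimates we need.

We use the signature $(-++++)$. Indices $A,B$ are 5D, $\mu,\nu$ are 4D and
$i,j$ are spatial. We call apparent vacuum a 5D metric $\hat g$ and a scalar
field $\varphi$ such that
\begin{equation}\label{vac}
\hat R_{AB}=\kappa\,\varphi_{,A}\varphi_{,B},\qquad \hat\Box\varphi=0 ,
\end{equation}
where $\kappa\ge0$ is a constant. The first equation is equivalent to
$\hat G_{AB}=\kappa T_{AB}$, with
$T_{AB}=\varphi_{,A}\varphi_{,B}-\frac12\hat g_{AB}\varphi_{,C}\varphi^{,C}$.
For $\kappa=0$ the scalar is a test field, as in \cite{MB}. The flatness of
$\hat g$ has to be given up, since already a curved Ricci-flat spacetime
cannot be a hypersurface of flat 5D space \cite{Kasner}.

Let $(M,g)$ be a smooth, orientable, globally hyperbolic 4D spacetime, $\phi$
a smooth function on it, and $U\subset M$ an open set with compact closure.
By \cite{BS}, $M=\mathbb R\times\Sigma$ with $g=-\alpha^2dt^2+q_t$, where
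$\alpha>0$ and $q_t$ is Riemannian. We may suppose that $2<t<T$ on $U$. We
may also suppose that $\Sigma$ is closed. Otherwise we double a large compact
domain of $\Sigma$ and extend $\alpha,q_t,\phi$ with a partition of unity,
without changing them on $U$. A closed orientable 3-manifold is
parallelizable, so we fix a global frame $\partial_i$ on $\Sigma$, which need
not be a coordinate frame, and put $\partial_0=\partial_t$. With $y$ the
fifth coordinate, we work on
\begin{displaymath}
\Gamma=[-1,T]\times\Sigma,\qquad \Omega=\Gamma\times[0,\infty),
\end{displaymath}
and identify $\Gamma$ with $y=0$.

Given $\hat g$ on $\Omega$, let $n$ be the unit normal to the level sets of
$y$ which points towards decreasing $y$. Let $\gamma$ be the metric induced
on $\Gamma$, with connection $D$ and scalar curvature $R(\gamma)$. We write
$K_{\mu\nu}=\frac12({\cal L}_n\hat g)_{\mu\nu}$ for the extrinsic curvature,
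$K$ for its trace, and $P_{\mu\nu}=K\gamma_{\mu\nu}-K_{\mu\nu}$. The Gauss
and Codazzi identities are
\begin{align}
{\cal H}\equiv(\hat G_{AB}-\kappa T_{AB})n^An^B&=\tfrac12\left[K^2
-K_{\mu\nu}K^{\mu\nu}-R(\gamma)-\kappa(n\varphi)^2
+\kappa\gamma^{\mu\nu}\varphi_{,\mu}\varphi_{,\nu}\right],\label{gauss}\\
(\hat G_{A\mu}-\kappa T_{A\mu})n^A&=-D^\nu P_{\mu\nu}
-\kappa(n\varphi)\varphi_{,\mu}.\label{codazzi}
\end{align}
For $\gamma=g$, $\varphi=\phi$ and $n\varphi=0$, both expressions vanish when
\begin{equation}\label{con}
D_\mu P^{\mu\nu}=0,\qquad
\tfrac13(P^\mu{}_\mu)^2-P_{\mu\nu}P^{\mu\nu}={\cal R}
\equiv R(g)-\kappa\,\phi_{,\mu}\phi^{,\mu}.
\end{equation}
We say that $P$ is {\it admissible} if, everywhere on $\Gamma$, a)
$P^{00}<0$ and the matrix $P^{ij}$ is positive definite, and b)
$P^\mu{}_\nu$ has a timelike eigenvector whose eigenvalue $c$ is
algebraically simple. Two timelike vectors are never orthogonal, so $c$ and
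the future unit eigenvector $\tau^\mu$ are unique. Admissibility is an open
condition, and $c$ and $\tau$ are smooth functions of $\gamma$ and $P$.

Our first task is to find an admissible solution of (\ref{con}) on all of
$\Gamma$. Let $e_0=\alpha^{-1}\partial_t$, and let $e_i$ be the
$q_t$-orthonormal frame obtained from $\partial_i$. We choose a constant
$\lambda>0$ with $|{\cal R}|\le\lambda^2/3$ and define
\begin{displaymath}
\beta=\sqrt{\tfrac16\left(\tfrac43\lambda^2-{\cal R}\right)},\qquad
b(\vartheta)=\tfrac1{\sqrt3}\left(\sqrt2\cos\vartheta,\,
\sqrt2\sin\vartheta,\,1\right).
\end{displaymath}
Then $0.4\lambda<\beta<0.6\lambda$, $b$ is a unit vector, and the mean of
$b^ib^j$ over $\vartheta$ is $\delta^{ij}/3$. For a large frequency $\omega$
we look for $P$ in the form
\begin{equation}\label{ansatz}
\begin{split}
&P=-\rho\,e_0\otimes e_0+J^i(e_0\otimes e_i+e_i\otimes e_0)
+(p\,\delta^{ij}+\sigma^{ij})\,e_i\otimes e_j,\\
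&\sigma^{ij}=\beta\left[3b^i(\omega t)\,b^j(\omega t)-\delta^{ij}\right].
\end{split}
\end{equation}
The shear $\sigma$ is traceless and $\sigma^{ij}\sigma^{ij}=6\beta^2$.
Therefore the second equation in (\ref{con}) becomes
\begin{displaymath}
2\rho p-\tfrac23\rho^2+2J^iJ^i=\tfrac43\lambda^2 ,
\end{displaymath}
which contains neither ${\cal R}$ nor $\omega$. Near $\rho=p=\lambda$, $J=0$
it defines a smooth function $\rho(p,J)$, whose derivative $\rho_p$ equals
$-3$ at that point.

The divergence equations have principal parts $-e_0\rho+e_iJ^i$ and
$e_0J^i+e_ip$. Using the second to eliminate $e_0J^i$ from the first, we get
\begin{displaymath}
-\rho_p\,e_0p+\rho_{J^i}\,e_ip+e_iJ^i=\ldots,\qquad e_0J^i+e_ip=\ldots,
\end{displaymath}
where the dots contain no derivatives of the unknowns. This system is
symmetric hyperbolic. For $z=(p-\lambda,J)$, with the smooth dependence on
the point of $\Gamma$ left implicit, it reads
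\begin{equation}\label{hyp}
\partial_tz+{\sf A}^i(z)\partial_iz={\sf L}(z)+{\sf C}(z)f(\omega t),
\end{equation}
where $f$ collects the components of $D_\mu\sigma^{\mu\nu}$. We have
${\sf L}(0)=0$, because $\lambda g$ is divergence free. Since $\sigma$ is
purely spatial, its divergence contains no time derivative of $\sigma^{ij}$.
So $f(\vartheta)$ is independent of $\omega$, periodic, and of zero mean.

Let $\tilde f$ be the zero-mean primitive of $f$ in $\vartheta$. We put
$z=\omega^{-1}{\sf C}(0)\tilde f(\omega t)+z'$, with $z'=0$ at $t=-1$. As
long as $z'$ is small in $H^4(\Sigma)$, eq.~(\ref{hyp}) gives
\begin{displaymath}
\|\partial_tz'+{\sf A}^i(z)\partial_iz'\|_{H^4}
\le C\left(\|z'\|_{H^4}+\omega^{-1}\right),
\end{displaymath}
with $C$ independent of $\omega$. It also bounds $\partial_tz$, and hence the
time derivative of the symmetrizer, uniformly in $\omega$. The energy
inequality and Gronwall's lemma then give $\|z'\|_{H^4}\le C'/\omega$. A
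smooth solution of such a system continues as long as it stays in a compact
part of the region of hyperbolicity with bounded $C^1$ norm \cite{Taylor}.
Thus, for large $\omega$, the solution exists up to $t=T$ and
$P=\lambda g+\sigma+O(1/\omega)$ uniformly. The eigenvalues of
$\lambda g+\sigma$ are $\lambda$ along $e_0$, and $\lambda+2\beta$,
$\lambda-\beta$, $\lambda-\beta$ in space. They are all positive and the
first is simple, with a uniform gap. Hence $P$ is admissible for large
$\omega$. From now on $\omega$ is fixed.

Next we build an approximate bulk, $\hat g_*=g_y+dy^2$ and $\varphi_*$. At
$y=0$ we prescribe $g_y=g$, $\partial_yg_y=-2K_{\mu\nu}$, $\varphi_*=\phi$
and $\partial_y\varphi_*=0$, where
$K_{\mu\nu}=\frac13P^\rho{}_\rho\, g_{\mu\nu}-P_{\mu\nu}$. The $\mu\nu$
components of (\ref{vac}) and the wave equation can be solved for
$\partial_y^2g_y$ and $\partial_y^2\varphi_*$. They determine all Taylor
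coefficients in $y$, and Borel's lemma gives smooth fields with these
coefficients. We cut them off so that $(g_y,\varphi_*)=(g,\phi)$ for $y\ge1$,
and so that $\partial_t$ and $dt$ are timelike everywhere. We define
\begin{displaymath}
S_*^{AB}=\hat G_*^{AB}-\kappa T_*^{AB},\qquad w_*=\hat\Box_*\varphi_* .
\end{displaymath}
Modulo terms which vanish to infinite order on $\Gamma$, we have $w_*=0$ and
$S_*^{\mu\nu}=-g_y^{\mu\nu}S_*^{yy}$. Modulo the same terms, the Bianchi
identity expresses $\partial_yS_*^{yB}$ linearly in $S_*^{yA}$ and its
tangential derivatives. By (\ref{gauss})--(\ref{con}), $S_*^{yA}=0$ on
$\Gamma$. By induction, $S_*$ and $w_*$ vanish there to infinite order.

To remove these errors near $\Gamma$, we treat them as auxiliary sources
which are to be pushed away from the boundary. For $u=(\hat g,\varphi,S,w)$,
with $S$ a symmetric tensor and $w$ a scalar, we define
\begin{equation}\label{Phi}
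\begin{split}
&\Phi(u)=\left({\cal E},\,{\cal W},\,{\cal C},\,\gamma-g,\,
\varphi|_\Gamma-\phi\right),\qquad
{\cal E}^{AB}=\hat G^{AB}-\kappa T^{AB}-S^{AB},\\
&{\cal W}=\hat\Box\varphi-w,\qquad
{\cal C}^B=\nabla_AS^{AB}+\kappa w\nabla^B\varphi .
\end{split}
\end{equation}
For every $u$ the Bianchi identity takes the form
\begin{equation}\label{bianchi}
\nabla_A{\cal E}^{AB}+\kappa{\cal W}\,\nabla^B\varphi+{\cal C}^B=0 .
\end{equation}
In particular $u_*=(\hat g_*,\varphi_*,S_*,w_*)$ satisfies $\Phi(u_*)=0$.

For $0<\epsilon<1$, we call a field {\it screened} if it vanishes to infinite
order on $\Gamma$ and vanishes identically on
\begin{displaymath}
{\cal V}=\{0\le y<\min(\epsilon,\,t-1)\}\supset U\times[0,\epsilon).
\end{displaymath}
It is enough to find a zero of $\Phi$ for which $S$ and $w$ are screened.
We fix a smooth function $\zeta$, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and start from
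\begin{displaymath}
u_0=u_*-\zeta(y/\epsilon)\,\zeta(2-t)\,(0,0,S_*,w_*),
\end{displaymath}
whose sources are screened. Let $\|\cdot\|_s$ be the $H^s$ norm, on $\Omega$
or on $\Gamma$ as appropriate. Since $S_*$ and $w_*$ vanish to infinite
order,
\begin{equation}\label{small}
\|u_0-u_*\|_s\to0\quad\text{as }\epsilon\to0,\quad\text{for every }s .
\end{equation}
Let ${\cal X}$ be the space of variations of $u$ which belong to every $H^s$,
vanish for $t\le0$, and whose last two entries are screened.

The central step is an approximate solution of the linearized equation.
{\it There are $d\ge5$, $\delta_0>0$ and constants $C,C_s$, all independent
of $\epsilon$, with the following property. For every $u\in u_0+{\cal X}$
with $\|u-u_*\|_d\le\delta_0$ there is $v\in{\cal X}$ such that}
\begin{align}
&\|v\|_5\le C\|\Phi(u)\|_d,\qquad
\|v\|_s\le C_s\|u-u_*\|_{s+d}\quad(s\ge0),\label{newton1}\\
&\|\Phi(u)+\Phi'(u)v\|_0\le C\|\Phi(u)\|_d^2 .\label{newton2}
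\end{align}
In the proof all geometrical quantities refer to $u$. For small $\delta_0$,
$P$ remains admissible, $\partial_t$ and $dt$ remain timelike, and $dy$
remains spacelike, with uniform bounds. Note that $\Phi(u)$ belongs to every
$H^s$ and vanishes for $t\le0$.

We introduce the frame $Y_i=\partial_t+\partial_y+\partial_i$ ($i=1,2,3$),
$Y_4=\partial_t+\partial_y$, $Y_5=\partial_t+2\partial_y$, and we seek
\begin{equation}\label{v}
v=\tilde v-{\cal L}_Xu,\qquad
\tilde v=\Big(h,\ \chi,\ \sum_{I=1}^5r_I\,Y_I\otimes Y_I,\ 0\Big),\qquad
X=\zeta(y)\,\xi\,n .
\end{equation}
Here $\xi$ is a function on $\Gamma$, which displaces the boundary along the
fifth dimension. We use the notation
\begin{displaymath}
Z_B=\nabla^Ah_{AB}-\tfrac12\nabla_Bh^A{}_A,\qquad
({\cal D}Z)^{AB}=\nabla^{(A}Z^{B)}-\tfrac12\hat g^{AB}\nabla_CZ^C ,
\end{displaymath}
and a subscript $n$ denotes contraction with $n$. In $\Omega$ we impose
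\begin{equation}\label{bulk}
{\cal E}'\tilde v-{\cal D}Z=-{\cal E},\qquad
{\cal W}'\tilde v=-{\cal W},\qquad {\cal C}'\tilde v=-{\cal C}.
\end{equation}
On $\Gamma$ we impose $r_I=0$ and
\begin{align}
&h_{\mu\nu}=2\xi K_{\mu\nu}+g_{\mu\nu}-\gamma_{\mu\nu},\qquad
\chi=\xi\,n\varphi+\phi-\varphi,\qquad h_{nn}=2(K-2c)\,\xi,\label{dir}\\
&Z_\mu=0,\qquad {\cal H}'v+c\,Z_n=-{\cal H}.\label{neu}
\end{align}
All unknowns are to vanish for $t\le0$. The first two conditions in
(\ref{dir}) say that the last two entries of $\Phi+\Phi'v$ vanish.

The eigenvalue $c$ appears twice in these conditions, and to see its role we
compute their principal parts. Below, $O(\ldots)$ is an expression linear in
the listed quantities, and ``data'' are terms linear in $\Phi(u)$ and its
derivatives. We put $\eta_\mu=h_{n\mu}$ and
$Q^{\mu\nu}=P^{\mu\nu}-c\gamma^{\mu\nu}$. On $\Gamma$,
\begin{align*}
Z_\mu&=n\eta_\mu+\gamma^{\nu\rho}\partial_\nu h_{\rho\mu}
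-\tfrac12\partial_\mu\left(\gamma^{\nu\rho}h_{\nu\rho}+h_{nn}\right)+O(h)\\
&=n\eta_\mu-2Q_\mu{}^\nu\partial_\nu\xi+O(h,\xi)+\text{data},\\
Z_n&=\gamma^{\mu\nu}\partial_\mu\eta_\nu
+\tfrac12\left(nh_{nn}-\gamma^{\mu\nu}nh_{\mu\nu}\right)+O(h),
\end{align*}
where (\ref{dir}) was used in the second line. The variations of
$K_{\mu\nu}$ and $n\varphi$ along $v$ are
\begin{align*}
K_{\mu\nu}'v&=D_\mu D_\nu\xi-D_{(\mu}\eta_{\nu)}+\tfrac12nh_{\mu\nu}
+O(h,\xi),\\
(n\varphi)'v&=n\chi+O(h,\xi,\partial\xi).
\end{align*}
The variations of $\gamma$ and $\varphi|_\Gamma$ are data. Hence
(\ref{gauss}) gives
${\cal H}'v=P^{\mu\nu}K'_{\mu\nu}v-\kappa(n\varphi)(n\varphi)'v+\text{data}$,
and the second condition in (\ref{neu}) becomes
\begin{displaymath}
P^{\mu\nu}\partial_\mu\partial_\nu\xi=Q^{\mu\nu}\partial_\mu\eta_\nu
+O(nh_{\mu\nu},nh_{nn},n\chi,h,\partial\xi,\xi)+\text{data}.
\end{displaymath}
So the same tensor $Q$ couples $\xi$ to $\eta$ and $\eta$ to $\xi$. Moreover
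$Q^{\mu\nu}\tau_\nu=0$. Therefore the index of $Q_\mu{}^\nu$ can equally be
raised with the positive definite matrix
$m^{\mu\nu}=\gamma^{\mu\nu}+2\tau^\mu\tau^\nu$. This is what will make the
energy positive.

We extend $m$ independently of $y$ and define
\begin{displaymath}
W_D=(h_{\mu\nu},h_{nn},\chi),\qquad W_N=(m/2)^{1/2}\eta,\qquad
B^\nu=(2m)^{1/2}Q^\nu ,
\end{displaymath}
where $Q^\nu$ is the column with entries $Q_\mu{}^\nu$. The principal part of
${\cal E}'\tilde v-{\cal D}Z$ is
$-\frac12\hat\Box(h^{AB}-\frac12\hat g^{AB}h^C{}_C)$, and trace reversal is
invertible. Also
$\nabla_A(r_IY_I^AY_I^B)=(Y_Ir_I)Y_I^B+O(r)$. With $W=(W_D,W_N)$, the problem
thus has the form
\begin{equation}\label{L1}
\hat g^{AB}\partial_A\partial_BW=O(\partial W,W,r)+F_0,\qquad
Y_Ir_I=O(\partial W,W,r)+F_I
\end{equation}
in $\Omega$ (no sum over $I$), while on $\Gamma$
\begin{align}
r=0,\qquad W_D&=O(\xi)+f_D,\label{L2}\\
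nW_N&=B^\mu\partial_\mu\xi+O(W,\xi)+f_N,\label{L3}\\
P^{\mu\nu}\partial_\mu\partial_\nu\xi&=B^\mu\cdot\partial_\mu W_N
+O(\partial W_D,W,\partial\xi,\xi)+f_\xi .\label{L4}
\end{align}
The terms $F$ and $f$ are data, and the dot is the Euclidean product.

We now derive an energy estimate for this system. Let $\Omega_t$ and
$\Gamma_t$ be the parts of $\Omega$ and $\Gamma$ before the time $t\ge0$, and
let
\begin{align*}
N_s(t)^2&=\|W\|^2_{H^{s+1}(\Omega_t)}+\|r\|^2_{H^s(\Omega_t)}
+\|\xi\|^2_{H^{s+1}(\Gamma_t)},\\
\Delta_s(t)&=\|F\|_{H^s(\Omega_t)}+\|f_D\|_{H^{s+1}(\Gamma_t)}
+\|f_N\|_{H^{s+1}(\Omega_t)}+\|f_\xi\|_{H^s(\Gamma_t)} .
\end{align*}
Here $f_N$ stands for any extension to $\Omega$. Functions on $\Gamma$ are
extended by multiplying them by $\zeta(y)$. The energy at time $t$ is
$E=d(N_0^2)/dt$, and we claim that
\begin{equation}\label{energy}
E\le C\left(N_0^2+\Delta_0^2\right).
\end{equation}

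For the part of $E$ containing $r$, it suffices to multiply the transport
equations by $r_I$. The undifferentiated $W$ and $\xi$ are estimated by
integrating their time derivatives. For $W_D$ we use the multiplier
$\partial_t-\delta_1n$, which is timelike for small $\delta_1>0$. The energy
which enters through $\Gamma$ has density
\begin{displaymath}
nW_D\cdot\partial_tW_D-\frac{\delta_1}2\left(|nW_D|^2
-\gamma^{\mu\nu}\partial_\mu W_D\cdot\partial_\nu W_D\right)
\le-\frac{\delta_1}4|nW_D|^2+C\sum_\mu|\partial_\mu W_D|^2 .
\end{displaymath}
By (\ref{L2}), both the energy of $W_D$ and
$\int_{\Gamma_t}|\partial W_D|^2$ are then bounded by the right side of
(\ref{energy}). The second bound controls the term $O(\partial W_D)$ in
(\ref{L4}).

For $W_N$ and $\xi$ we use the multiplier $\partial_t$, with the volume
elements of $\hat g$ and $\gamma$. The flux of $W_N$ is
$nW_N\cdot\partial_tW_N$. The energy density of $\xi$ is
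$\frac12[-P^{00}(\partial_t\xi)^2+P^{ij}\partial_i\xi\,\partial_j\xi]$, which
is positive by admissibility. Its source is $-\partial_t\xi$ times the right
side of (\ref{L4}). When the two energy identities are added, the terms
containing $B$ combine into
\begin{equation}\label{null}
B^\mu\cdot\left(\partial_tW_N\,\partial_\mu\xi
-\partial_\mu W_N\,\partial_t\xi\right)
=B^i\cdot\left[\partial_t(W_N\,\partial_i\xi)
-\partial_i(W_N\,\partial_t\xi)\right].
\end{equation}
We integrate this by parts on $\Gamma_t$ and use the trace inequalities
$\|W\|_{L^2(\Gamma_t)}\le CN_0$ and
$\|W(t)\|^2_{L^2(\Sigma)}\le CN_0E^{1/2}$. The result is at most
$C(N_0^2+N_0^{1/2}E^{3/4})$.

One boundary term remains, $\int_{\Gamma_t}\bar f\cdot\partial_tW_N$, where
$\bar f$ is $O(W,\xi)+f_N$ times the volume density. We have
$\|\bar f\|_{H^1(\Omega_t)}\le C(N_0+\Delta_0)$ and, with the product
measure,
\begin{displaymath}
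\int_{\Gamma_t}\bar f\cdot\partial_tW_N=\int_{\Omega_t}\left(
\partial_t\bar f\cdot\partial_yW_N-\partial_y\bar f\cdot\partial_tW_N\right)
-\int_{\{t\}\times\Sigma\times[0,\infty)}\bar f\cdot\partial_yW_N .
\end{displaymath}
This is at most $C(N_0+\Delta_0)(N_0+E^{1/2})$. Young's inequality now gives
(\ref{energy}), and Gronwall's lemma gives $N_0\le C\Delta_0$.

For higher derivatives, let $\Lambda_s$ be one plus the $C^{s+2}$ norm of all
the coefficients. For large $d$, $\Lambda_0$ is uniformly bounded. We apply
up to $s$ of the tangential fields $\partial_\mu$ to
(\ref{L1})--(\ref{L4}). This gives a system of the same form, with the
commutators added to the data. In (\ref{L1}) they contain at most $s+1$
derivatives of $W$ and $s$ of $r$. In (\ref{L2}) and (\ref{L3}) they contain
at most $s$ derivatives of $\xi$, and in (\ref{L3}) also at most $s$ of $W$.
In (\ref{L4}) they contain at most $s+1$ derivatives of $\xi$ and $s$ of $W$.
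By the trace inequality and interpolation, their contribution to $\Delta_0$
is at most
\begin{displaymath}
C_s\sum_{l=0}^s\Lambda_lN_{s-l}\le C_s'\left(N_s+\Lambda_sN_0\right).
\end{displaymath}
Let $\bar N_s^2$ be the sum of the quantities $N_0^2$ for these tangential
derivatives. Since $\hat g^{yy}>0$ and $Y_Iy\ge1$, eqs.~(\ref{L1}) can be
solved for $\partial_y^2W$ and $\partial_yr$. Induction on the number of $y$
derivatives yields
$N_s\le C_s(\bar N_s+\Delta_s+N_{s-1}+\Lambda_sN_0)$, and the term $N_{s-1}$
is absorbed by interpolation. Then (\ref{energy}) implies
$d(\bar N_s^2)/dt\le C_s(\bar N_s^2+\Delta_s^2+\Lambda_s^2\Delta_0^2)$.
Hence
\begin{equation}\label{tame}
N_s\le C_s\left(\Delta_s+\Lambda_s\Delta_0\right).
\end{equation}

To prove that a solution exists, we replace $nW_N$ in (\ref{L3}) by
$(n+\delta\,\partial_t)W_N$, with $\delta>0$, and use the following standard
result \cite{IBVP}. Consider the scalar wave equation with source $F$, and
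with either $W=f$ or $(n+\delta\partial_t)W=f$ on the timelike boundary. If
the data lie in every $H^s$ and vanish for $t\le0$, there is a unique
solution with the same properties. The $L^2$ norms at time $t$ of its
derivatives up to order $s+1$, and also $\|\partial W\|_{H^s(\Gamma_t)}$, are
at most a constant times $\|F\|_{H^s(\Omega_t)}+\|f\|_{H^{s'}(\Gamma_t)}$.
Here $s'=s+1$ for the first boundary condition and $s'=s$ for the second.

We iterate as follows. We solve the wave and transport problems
(\ref{L1})--(\ref{L3}) with the previous iterate on the right. Then we solve
(\ref{L4}), which is a wave equation on $\Gamma$, with the new $W$ and the
previous $\xi$ on the right. Differences of successive iterates obey
$d(N_{s,\rm new}^2)/dt\le C_{s,\delta}N_{s,\rm old}^2$, so the iteration
converges on $[0,T]$ in every $H^s$. The added term commutes with the fields
$\partial_\mu$, and it contributes $-\delta|\partial_tW_N|^2\le0$ to the
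flux. Therefore (\ref{tame}) holds uniformly in $\delta$. A weak limit as
$\delta\to0$ solves (\ref{L1})--(\ref{L4}) and satisfies (\ref{tame}).

We check that $v\in{\cal X}$. In the last equation of (\ref{bulk}), every
term which does not contain $r$ has a factor $S$, $\nabla S$ or $w$, and is
screened. Since $r=0$ on $\Gamma$ and $Y_Iy\neq0$, all derivatives of $r$
vanish on $\Gamma$. Since $Y_Iy\ge Y_It=1$, the backward integral curves of
each $Y_I$ from a point of ${\cal V}$ stay in ${\cal V}$ until they reach
$\Gamma$. Gronwall's lemma along them gives $r=0$ on ${\cal V}$. The fields
${\cal L}_XS$ and $Xw$ are screened too, as required.

The coefficients in the system, in the data and in (\ref{v}) are smooth
functions of $u$ and of its derivatives up to a fixed order. So (\ref{tame})
and the Sobolev and Moser inequalities \cite{Taylor} give, for a fixed $d_0$,
\begin{displaymath}
\|v\|_s+\|\tilde v\|_s+\|\xi\|_s\le C_s\left[\|\Phi(u)\|_{s+d_0}
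+\|u-u_*\|_{s+d_0}\|\Phi(u)\|_{d_0}\right].
\end{displaymath}
Since $\Phi(u_*)=0$, we also have
\begin{equation}\label{moser}
\|\Phi(u)\|_s\le C_s\|u-u_*\|_{s+2}.
\end{equation}
These two bounds prove (\ref{newton1}) for $d\ge d_0+6$.

It remains to prove (\ref{newton2}). The first three entries of $\Phi$ are
covariant, so their derivative along ${\cal L}_Xu$ is their Lie derivative.
By (\ref{bulk}) and (\ref{dir}),
\begin{equation}\label{rest}
\Phi+\Phi'v=\left({\cal D}Z-{\cal L}_X{\cal E},\ -{\cal L}_X{\cal W},\
-{\cal L}_X{\cal C},\ 0,\ 0\right).
\end{equation}
Let ${\cal Q}$ denote any expression bilinear in $(\tilde v,\xi)$ and
$\Phi(u)$, with at most one derivative on each factor. Its norms in
$L^2(\Omega)$ and $H^1(\Gamma)$ are at most $C\|\Phi(u)\|_d^2$. The Lie
derivatives in (\ref{rest}) are of this type.

To estimate $Z$, we differentiate (\ref{bianchi}) along $\tilde v$, insert
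(\ref{bulk}), and use (\ref{bianchi}) once more. This gives
\begin{displaymath}
\nabla_A({\cal D}Z)^{AB}=\tfrac12\left(\hat\Box Z^B
+\hat R^B{}_AZ^A\right)={\cal Q}.
\end{displaymath}
Both $S$ and its variation vanish on $\Gamma$. So there we have
${\cal H}={\cal E}_{nn}$, and (\ref{rest}) gives
${\cal H}+{\cal H}'v=({\cal D}Z)_{nn}+{\cal Q}$. When $Z_\mu=0$ on $\Gamma$,
one has $({\cal D}Z)_{nn}=\frac12(nZ_n-KZ_n)$. Conditions (\ref{neu})
therefore imply
\begin{displaymath}
Z_\mu=0,\qquad nZ_n=(K-2c)Z_n+{\cal Q}.
\end{displaymath}
This is a problem of the type (\ref{L1})--(\ref{L3}), without $r$ and $\xi$,
and $Z$ vanishes for $t\le0$. The bound $N_0\le C\Delta_0$ gives
$\|Z\|_1\le C\|\Phi(u)\|_d^2$, and (\ref{newton2}) follows from (\ref{rest}).

For the nonlinear problem we need smoothing operators $\Pi_\theta$,
$\theta\ge1$, which preserve ${\cal X}$. Take a Schwartz function $\varrho$
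supported in $[0,\infty)$, with integral one and all higher moments zero
\cite{Duran}. We extend an element of ${\cal X}$ by zero to all $t<0$. To
$y<0$ we extend its last two entries by zero, and the others by Seeley's
extension in $y$, which is bounded on every $H^s$ \cite{Seeley}. We then
convolve the frame components in $(t,y)$ with
$\theta^2\varrho(\theta t)\varrho(\theta(y-t))$ and apply
$\zeta(-\nabla^2_\Sigma/\theta^2)$, where $\nabla^2_\Sigma$ is a fixed
Laplacian on $\Sigma$.

The kernel is supported in $y\ge t\ge0$. Hence only past values are used,
vanishing for $t\le0$ is preserved, and screened fields remain screened. The
spectral multiplier equals one to infinite order at the origin and decreases
rapidly. So, for $l\ge0$ and with constants independent of $\epsilon$,
\begin{displaymath}
\|\Pi_\theta v\|_{s+l}\le C\theta^l\|v\|_s,\qquad
\|v-\Pi_\theta v\|_s\le C\theta^{-l}\|v\|_{s+l}.
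\end{displaymath}

We now set $\theta_{k+1}=\theta_k^{3/2}$, with $\theta_0\ge2$, and
$u_{k+1}=u_k+\Pi_{\theta_k}v_k$, where $v_k$ is the correction constructed
above for $u_k$. We show by induction that
\begin{equation}\label{ind}
\|\Phi(u_k)\|_0\le\theta_k^{-1},\qquad \|u_k-u_*\|_d\le\delta_0 .
\end{equation}
Put $s_0=32d^2$. Once $\theta_0$ has been chosen, (\ref{small}) lets us take
$\epsilon$ so small that $\|u_0-u_*\|_{s_0+d}\le\min(1,\delta_0/2)$ and
(\ref{ind}) holds for $k=0$.

Suppose that (\ref{ind}) holds up to $k$. For $s\ge d$ and $j\le k$,
eq.~(\ref{newton1}) gives
$\|u_{j+1}-u_*\|_s\le C_s\theta_j^d\|u_j-u_*\|_s$. We have
$\prod_{j<k}\theta_j\le\theta_k^2$, and $C_s^k\theta_k^{-d}$ is bounded
independently of $k$ and $\theta_0$. Hence
\begin{equation}\label{high}
\|u_k-u_*\|_s\le C_s'\,\theta_k^{3d}\,\|u_0-u_*\|_s .
\end{equation}
By (\ref{moser}) and (\ref{newton1}), $\|\Phi(u_k)\|_{s_0}$ and
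$\|v_k\|_{s_0}$ are at most $C\theta_k^{3d}$. We interpolate between $H^0$
and $H^{s_0}$, using $d/s_0\le1/32$ and $3d^2/s_0=3/32$, and apply
(\ref{newton1}). This gives in turn
\begin{displaymath}
\|\Phi(u_k)\|_d\le C\theta_k^{-7/8},\qquad
\|v_k\|_5\le C\theta_k^{-7/8},\qquad \|v_k\|_d\le C\theta_k^{-1/2}.
\end{displaymath}
For large $\theta_0$ the last bound yields
$\|u_{k+1}-u_*\|_d\le\delta_0/2+C\sum_j\theta_j^{-1/2}\le\delta_0$. The
operator $\Phi$ is of second order and $H^5\subset C^2$. So Taylor's formula
and (\ref{newton2}) give
\begin{align*}
\|\Phi(u_{k+1})\|_0&\le C\left(\|\Phi(u_k)\|_d^2+\|v_k\|_5^2
+\|v_k-\Pi_{\theta_k}v_k\|_2\right)\\
&\le C\left(\theta_k^{-7/4}+\theta_k^{3d+2-s_0}\right)\le\theta_{k+1}^{-1},
\end{align*}
again for large $\theta_0$. None of these constants depends on $\epsilon$,
$k$ or $\theta_0$, so the induction closes.

Finally, for any $l\ge1$ we interpolate between $H^0$ and $H^{32dl}$, using
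(\ref{newton1}) and (\ref{high}). We get $\|v_k\|_l\le C_l\theta_k^{-1/2}$.
Therefore $u_k-u_0$ converges in every $H^l$, and the limit
$u\in u_0+{\cal X}$ is a smooth zero of $\Phi$. Its sources $S$ and $w$
vanish on $U\times[0,\epsilon)$. It also satisfies
$\|u-u_*\|_d\le\delta_0$, where $\delta_0$ can be taken as small as we wish.
We have proved our main result:

\begin{quote}
{\it Let $(M,g)$ be a smooth, orientable, globally hyperbolic 4D spacetime,
$\phi$ a smooth function on $M$, $U\subset M$ an open set with compact
closure, and $\kappa\ge0$. Then for some $\epsilon>0$ there are a Lorentzian
metric $\hat g$ and a scalar field $\varphi$ on $U\times[0,\epsilon)$, smooth
up to the boundary, which solve the apparent vacuum equations (\ref{vac}) and
induce exactly $g$ and $\phi$ on $U\times\{0\}$. They can be chosen with
$\sup_U|n\varphi|$ smaller than any given positive number.}
\end{quote}

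We can now return to inflation. Let $V$ be any smooth potential, and let
$(g,\phi)$ be any smooth solution on such an $M$ of
\begin{displaymath}
R_{\mu\nu}=8\pi G\left[\phi_{,\mu}\phi_{,\nu}+V(\phi)g_{\mu\nu}\right],
\qquad \Box\phi=V'(\phi).
\end{displaymath}
We apply the result with $\kappa=8\pi G$. On the boundary ${\cal H}=0$ and
$R(g)=8\pi G(\phi_{,\mu}\phi^{,\mu}+4V)$. Also
$\hat\Box\varphi=\Box\phi+K\,n\varphi+n^An^B\nabla_A\nabla_B\varphi$.
Consequently, throughout $U$,
\begin{align}
V(\phi)&=\frac{K^2-K_{\mu\nu}K^{\mu\nu}}{32\pi G}-\frac14(n\varphi)^2,
\label{pot}\\
V'(\phi)&=-K\,n\varphi-n^An^B\nabla_A\nabla_B\varphi .\label{force}
\end{align}
Relations of this type are familiar consequences of the Gauss equation when a
bulk is assumed to exist \cite{OW,SW}. The result above supplies the bulk for
every such solution. The 5D theory has no potential, and the 4D one is given
by the extrinsic curvature, up to a term which can be made uniformly as small
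as desired. These equalities hold for the full nonlinear fields, on sub
Hubble as well as super Hubble scales. If $\Sigma$ is compact, $U$ can
contain all of space during any finite number of e-folds.

As an illustration we take a spatially flat FRW solution with scale factor
$a(t)$ and $H=\dot a/a>0$. In this case an elementary plane wave serves as a
bulk, with no iteration. With $\ell=aH^{1/3}$, it is
\begin{equation}\label{wave}
dS^2=\frac{\ell(t-y)}{\ell(t+y)}\left(-dt^2+dy^2\right)
+a^2(t-y)\,d\vec x^{\,2},\qquad \varphi=\phi(t-y).
\end{equation}
The field $\varphi$ solves the wave equation. The only Ricci component is the
one along $d(t-y)^2$, and it equals
$-3(\ddot a/a-H\dot\ell/\ell)=-2\dot H=8\pi G\dot\phi^2$, as (\ref{vac})
requires. At $y=0$ the principal curvatures are $H$, three times, and
$H+\dot H/(3H)$. In addition $n\varphi=\dot\phi$. Equations (\ref{pot}) and
(\ref{force}) reduce to
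\begin{displaymath}
V=\frac{3H^2+\dot H}{8\pi G},\qquad V'=-\ddot\phi-3H\dot\phi ,
\end{displaymath}
which agree with the background equations of \cite{MB}. For constant $H$, the
substitutions $N=Ht$ and $\psi=e^{-Hy}/H$ turn (\ref{wave}) into the flat
metric of \cite{LB,MB}, up to the signature and a rescaling of $\vec x$.

To summarize, we have shown that the geometrical origin of the inflaton
potential, proposed in \cite{MB} for an FRW background, extends to every
smooth potential and to inhomogeneous solutions, with the gravity of the 5D
field taken into account. For $\kappa=0$ the same result gives a Ricci-flat
embedding of codimension one for smooth metrics, on regions of any finite
size and duration. It also shows that the 5D field equations near the
hypersurface cannot select a potential, since all potentials occur. A
prediction for $V$ needs a further condition on the bulk.

The construction has limits which suggest further work. The bulk lies on one
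side of the 4D spacetime, whereas the analytic theorems \cite{CM,ADLR} give
both sides, and we do not know whether a two-sided smooth embedding always
exists. The bulk is not unique, and its thickness $\epsilon$ depends on the
data and on $U$. Reaching infinite times with a single bulk would require new
estimates, starting with an admissible solution of (\ref{con}) on an
unbounded interval.

\end{document}
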